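\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[A Short Proof of L\'evy's Theorem]{A Short Proof of L\'evy's Theorem on positive matrix semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	An entry of a positive matrix semigroup that is positive at one time is positive at all times.
	We give a short elementary proof of Gerlach's general form of this theorem, in which nothing is assumed about row sums or about the behavior at time zero.
	One averaging argument yields a walk with many repeated indices. Erasing its loops gives positivity at small times, and repeating a loop gives positivity at all times.
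	The proof extends to measurable entries and, for lower semicontinuous entries, to uncountable index sets.
\end{abstract}


\maketitle

\section{Introduction}

By a \emph{positive matrix semigroup} over a countable set $I$ we mean functions $p_{ij}\colon (0,\infty)\to[0,\infty)$, indexed by $i,j\in I$, with the following properties:
\begin{enumerate}[(a)]
	\item each $p_{ij}$ is continuous;
	\item $p_{ij}(t+s)=\sum_{k\in I}p_{ik}(t)p_{kj}(s)$ whenever $i,j\in I$ and $t,s>0$.
\end{enumerate}
This note gives a simple proof of the following dichotomy, which in this generality is due to Gerlach \cite[Thm~1.1]{gerlach2024}.

\begin{thm}
\label{thm:main}
	Let $(p_{ij})$ be a positive matrix semigroup over a countable set $I$, and let $i,j\in I$.
	If $p_{ij}(t_0)>0$ for some $t_0>0$, then $p_{ij}(t)>0$ for every $t>0$.
\end{thm}

The proof also allows us to replace (a) by measurability (Corollary~\ref{cor:measurable}).
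For operator semigroups this gives the following statement, in which $e^i$ is the $i$-th unit vector (see Corollary~\ref{cor:semigroups} and the definitions preceding it).

\begin{thm}
\label{thm:semigroups}
	Let $(T_t)_{t>0}$ be a semigroup of positive, sequentially order continuous operators on a sequence space, and suppose that all functions $t\mapsto (T_te^i)_j$ are measurable.
	Then each of these functions vanishes either everywhere or nowhere on $(0,\infty)$.
\end{thm}

In \cite[Cors~3.1 and~3.3]{gerlach2024} this is obtained when the functions are continuous or the space carries a complete and order continuous lattice norm.

\medskip

Our account of the early history follows \cite{gerlach2024}.
The dichotomy goes back to L\'evy \cite{levy1951, levy1958}, who considered \emph{Markovian} semigroups, that is, those whose rows sum to one.
For this case Chung's book contains two proofs: a probabilistic one due to Austin and simplified by Chung \cite[Thm~II.5.2]{chung1960}, and an algebraic one due to Ornstein \cite[Thm~II.1.5]{chung1960}.
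In \cite[Thm~10.1]{chung1963} Chung dropped the condition on the rows for \emph{standard} semigroups, where $p_{ij}(t)\to\delta_{ij}$ as $t\downarrow 0$.

Gerlach completed Chung's argument and removed the condition at time zero.
His proof, which is the work closest to ours, has four stages \cite[Thm~2.1, Cor~2.2, Lem~2.3, Thm~2.4]{gerlach2024}.
First, Ornstein's method sorts the indices into layers according to the first step at which they can be reached from $i$; recursive estimates for the mass in these layers show that an entry which vanishes near $0$ vanishes everywhere.
Second, an entry is shown to remain zero after its first zero.
Third, an inductive decomposition formula handles the indices $k$ with $p_{kk}\equiv 0$.
The last stage combines these facts by contradiction.

\medskip

Here all of this is deduced from one observation: some walk from $i$ to $j$ repeats itself in a fixed proportion of its steps (Lemma~\ref{lem:walk}).
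We use only the compactness of an interval, a weighted average and division with remainder.
No stochastic process in continuous time has to be constructed, and no limit at time zero is taken.

Several ingredients are borrowed.
The choice of a finite set $F$ by compactness, followed by a time step proportional to $1/\#F$, comes from the argument of Ornstein and Chung as presented in \cite[Thm~2.1]{gerlach2024}.
Up to normalization, our weights are the law of a discrete Markov bridge, and arguing with paths is in the spirit of the proof of Austin and Chung.
Cutting pieces out of a path that spends most of its time in a finite set is also the theme of Freedman's book \cite{freedman1971}.
Erasing loops is a standard device of graph theory, and our final step adapts the familiar proof that an open additive subsemigroup of $(0,\infty)$ with infimum $0$ is all of $(0,\infty)$.
The contribution of this note is Lemma~\ref{lem:walk} and its use for both small and large times; I have not found this argument in the literature.

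\section{Positive Matrix Semigroups}
\label{sec:matrix}

Fix a positive matrix semigroup $(p_{ij})$ over $I$. By (a), the sets
\[ S_{ij}\coloneqq\{t>0 : p_{ij}(t)>0\} \]
are open. For $h>0$, an \emph{$h$-walk of length $n\geq 1$ from $i$ to $j$} is a sequence $w=(k_0,\dots,k_n)$ in $I$ with $k_0=i$ and $k_n=j$ whose \emph{weight}
\[ \mu(w)\coloneqq p_{k_0k_1}(h)\,p_{k_1k_2}(h)\cdots p_{k_{n-1}k_n}(h) \]
is positive. Iterating (b) shows that
\begin{equation}
\label{eqn:walks}
	p_{ij}(nh)=\sum_w\mu(w),
\end{equation}
where $w$ runs through all these walks. In particular, if there is such a walk, then $nh\in S_{ij}$.

\begin{lemma}
\label{lem:walk}
	Let $t_0\in S_{ij}$. Then for some $n\in\N$ there is a $(t_0/n)$-walk $(k_0,\dots,k_n)$ from $i$ to $j$ such that $k_1,\dots,k_n$ take fewer than $\frac78 n$ different values.
\end{lemma}

\begin{proof}
	Put $c\coloneqq p_{ij}(t_0)>0$ and, for finite $F\subseteq I$,
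	\[ g_F(s)\coloneqq\sum_{k\in F}p_{ik}(s)\,p_{kj}(t_0-s),\qquad 0<s<t_0. \]
	The sets $\{g_F>c/2\}$ are open by (a), cover $(0,t_0)$ by (b), and increase with $F$.
	Hence one of them contains the compact interval $[t_0/4,\,3t_0/4]$.
	Fix the corresponding $F$ and let $N\coloneqq\#F\geq 1$, $n\coloneqq 8N$ and $h\coloneqq t_0/n$.

	Consider all $h$-walks $w=(k_0,\dots,k_n)$ from $i$ to $j$, and let $V(w)$ be the number of $m\in\{1,\dots,n\}$ with $k_m\in F$.
	By \eqref{eqn:walks} these walks have total weight $c$.
	For $0<m<n$, applying \eqref{eqn:walks} to the parts before and after $k_m$ shows that the walks with $k_m\in F$ have total weight $g_F(mh)$. Therefore
	\[ \sum_w\mu(w)V(w)\ \geq\ \sum_{m=2N}^{6N}g_F(mh)\ >\ 4N\cdot\frac c2\ =\ 2N\sum_w\mu(w), \]
	so $V(w)>2N$ for some walk $w$.
	Of its terms $k_1,\dots,k_n$, fewer than $6N$ lie outside $F$, and the others take at most $N$ values.
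	Altogether they take fewer than $7N=\frac78n$ values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Let $t_0\in S_{ij}$, take the walk $(k_0,\dots,k_n)$ from Lemma~\ref{lem:walk} and put $h\coloneqq t_0/n$.

	\emph{Step 1: Erasing loops.}
	Deleting $k_{l+1},\dots,k_m$, where $1\leq l<m$ and $k_l=k_m$, leaves a shorter $h$-walk from $i$ to $j$.
	Repeat this until the terms after $k_0$ are distinct.
	The resulting walk has length at least $1$ and less than $\frac78n$, so $S_{ij}$ contains a number smaller than $\frac78t_0$.
	Since $i$, $j$ and $t_0\in S_{ij}$ were arbitrary, \emph{every non-empty set $S_{ij}$ has infimum $0$}.

	\emph{Step 2: Repeating a loop.}
	In the original walk we have $k_l=k_m\eqqcolon k$ for some $1\leq l<m\leq n$.
	Then $lh\in S_{ik}$, $(m-l)h\in S_{kk}$ and $(n-l)h\in S_{kj}$, so these three sets have infimum $0$ by Step~1.
	Given $t>0$, choose $u\in S_{ik}$ and $v\in S_{kj}$ with $u+v<t$.
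	As $S_{ik}$ is open, we can choose $r\in S_{kk}$ so small that $[u,u+r)\subseteq S_{ik}$.
	Division with remainder gives $t-v=u'+qr$ with $u'\in[u,u+r)$ and an integer $q\geq 0$. By (b),
	\[ p_{ij}(t)\ \geq\ p_{ik}(u')\,p_{kk}(r)^q\,p_{kj}(v)\ >\ 0. \qedhere \]
\end{proof}

Theorem~\ref{thm:main} is now proved, and the rest of the note concerns extensions.
A sum of non-negative terms over an arbitrary set is understood as the supremum of its finite partial sums.
The smoothing by convolution in part (ii) below is a classical device; for results on automatic continuity of semigroups see \cite[Sec~10.2]{hille1957} and \cite{glueck2025}.

\begin{cor}
\label{cor:measurable}
	Let $I$ be a set and let $p_{ij}\colon(0,\infty)\to[0,\infty)$, $i,j\in I$, satisfy {\upshape(b)}. Assume that
	\begin{enumerate}[\upshape(i)]
		\item all $p_{ij}$ are lower semicontinuous, or
		\item $I$ is countable and all $p_{ij}$ are Lebesgue measurable.
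	\end{enumerate}
	Then each $p_{ij}$ vanishes either everywhere or nowhere.
\end{cor}

\begin{proof}
	(i) The proof above does not use countability, and it uses (a) only to see that the sets $S_{ij}$ and $\{g_F>c/2\}$ are open.
	This remains true, because finite sums and products of non-negative lower semicontinuous functions are lower semicontinuous.

	(ii) We may assume that $I\subseteq\N$.
	For $R\in\N$ let $p_{ij}^R$ equal $\min\{p_{ij},R\}$ on $(0,R)$ and $0$ on the rest of $\R$.
	By (b) and monotone convergence,
	\[ t\,p_{ij}(t)=\int_0^t\sum_{k\in I}p_{ik}(s)\,p_{kj}(t-s)\,ds=\sup_{R\in\N}\ \sum_{k\in I,\ k\leq R}\big(p_{ik}^R*p_{kj}^R\big)(t) \]
	for all $t>0$. The convolution of two functions in $L^2(\R)$ is continuous.
	Thus $p_{ij}$ is a supremum of continuous functions, and (i) applies.
\end{proof}

\begin{rem}
	Neither hypothesis in (ii) can be omitted.
	Let $I$ be a subgroup of $\R$, let $\varphi\colon\R\to I$ be additive with $\varphi(1)=1$, and set $p_{ij}(t)\coloneqq 1$ if $j-i=\varphi(t)$ and $p_{ij}(t)\coloneqq 0$ otherwise.
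	Then (b) holds, while $p_{01}(1)=1$ and $p_{01}(2)=0$.
	For $I=\R$ and $\varphi(t)=t$ the entries are measurable.
	A $\Q$-linear projection $\varphi$ of $\R$ onto $I=\Q$ gives an example with a countable index set.
\end{rem}

\section{Operator Semigroups on Sequence Spaces}
\label{sec:semigroups}

We adopt the terminology of \cite[Sec~3]{gerlach2024}.
A \emph{sequence space} is a vector sublattice $E$ of $\R^\N$ that contains every unit vector $e^i$.
A sequence in $E$ \emph{order converges} to $x\in E$ if it is order bounded in $E$ and converges to $x$ in each coordinate.
A linear operator on $E$ is \emph{positive} if it maps non-negative vectors to non-negative vectors, and \emph{sequentially order continuous} if it preserves order convergence of sequences.
Linear operators $(T_t)_{t>0}$ form a \emph{semigroup} if $T_{t+s}=T_sT_t$ for all $t,s>0$.

Theorem~\ref{thm:semigroups} is the case $x=e^i$ of the next result.

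\begin{cor}
\label{cor:semigroups}
	Let $(T_t)_{t>0}$ be a semigroup of positive, sequentially order continuous operators on a sequence space $E$, and let $t\mapsto(T_te^i)_j$ be measurable for all $i,j\in\N$.
	Then, for $0\leq x\in E$ and $j\in\N$, the function $t\mapsto(T_tx)_j$ vanishes either everywhere or nowhere on $(0,\infty)$.
\end{cor}

\begin{proof}
	Put $p_{ij}(t)\coloneqq(T_te^i)_j$. For $0\leq x\in E$ the vectors $\sum_{k\leq n}x_ke^k$ order converge to $x$, whence
	\begin{equation}
	\label{eqn:expansion}
		(T_sx)_j=\sum_k x_k\,p_{kj}(s)\qquad\text{for all }s>0.
	\end{equation}
	The choice $x=T_te^i$ gives (b).
	By Corollary~\ref{cor:measurable}(ii), each summand in \eqref{eqn:expansion} is either zero for all $s$ or positive for all $s$, and so the same is true of the sum.
\end{proof}

Uncountable index sets, treated in \cite[Cor~3.5]{gerlach2024} for semigroups with continuous orbits, now need no reduction to the countable case.

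\begin{cor}
\label{cor:uncountable}
	Let $I$ be any set, let $E$ be $c_0(I)$ or $\ell^p(I)$ with $1\leq p<\infty$, and let $(T_t)_{t>0}$ be a semigroup of positive bounded operators on $E$.
	If $t\mapsto(T_te^i)_j$ is lower semicontinuous for all $i,j\in I$, then the conclusion of Corollary~\ref{cor:semigroups} holds for all $0\leq x\in E$ and $j\in I$.
\end{cor}

\begin{proof}
	The expansion $x=\sum_k x_ke^k$ converges in norm, so \eqref{eqn:expansion} holds again.
	Conclude as before, using Corollary~\ref{cor:measurable}(i).
\end{proof}

\end{document}
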